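# Magnetic modular forms and supercongruences for poles of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved the magnetic property and supercongruences for meromorphic modular forms of weight $k$ with CM poles of the central order $k/2$, and conjectured them for every order $1\le r\le k-1$. We prove the magnetic property, up to a constant factor, for every order, weight, discriminant and level. In level one we prove supercongruences at every prime and identify the predicted $p$-adic Gamma constant at odd primes. We also lift Zhang's mod $p$ theorem for non-CM poles to all powers of $p$. Counterexamples show that the constant factor, and a loss at small supersingular primes, cannot be avoided.

## 1. Introduction

### Notation

Let $k\ge4$ be even and $1\le r\le k-1$. Put $m=k-2$ and $s=k-r$. For an even integer $\ell=\ell'+12e$ with $\ell'\in\{0,4,6,8,10,14\}$, put $g_\ell=E_{\ell'}\Delta^e$. Let
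$$G_k(z,\tau)=\frac{g_k(z)\,g_{2-k}(\tau)}{j(z)-j(\tau)}.$$

A *relation* is a finitely supported integer sequence $\lambda$ with $\sum\lambda_na_n(g)=0$ for all $g\in S_k$. Fix one, and write $F|\lambda=\sum\lambda_nF|T_n$. If $S_k=0$, one may take $F|\lambda=F$.

Let $\alpha$ be a CM point of any discriminant $D$, and let $K=\mathbb Q(\sqrt D)$. Choose a lattice $L=2\pi\mathrm i\varpi(\mathbb Z\alpha+\mathbb Z)$ such that $(E,\omega)=(\mathbb C/L,dz)$ is defined over $\overline{\mathbb Q}$. With $\partial$ the non-holomorphic derivative, put
$$G^{(r)}=\varpi^{k-2r}(\partial_\tau^{r-1}G_k)(z,\alpha),\qquad a_n^{(r)}=a_n^{(r)}(L)=a_n(G^{(r)}|\lambda).$$
For an elliptic curve $C/\mathbb Q$, put
$$b^{(r)}_n=a_n\big(g_k\,(j-j(C))^{-r}\,\big|\,\lambda\big).$$
Coefficients with non-integral index are zero.

For a prime $p$, fix $\overline{\mathbb Q}\subset\mathbb C_p$, with valuation $v(p)=1$. We write $x\equiv y \pmod{p^a}$ for $v(x-y)\ge a$. Let $W=W(\overline{\mathbb F}_p)$, with Frobenius $\sigma$.

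### Previous results

Zhang [Z] proved two main theorems.

* **[Z, Theorem 1.9].** One has $b^{(1)}_{np}\equiv a_p(C)^{k-2}b_n^{(1)}\pmod p$ for good primes $p\ge5$ with $v(j(C))=v(j(C)-1728)=0$.
* **[Z, Theorem 1.11].** Sum $G^{(k/2)}|\lambda$ over the classes of discriminant $D$ and rescale explicitly. The coefficients then satisfy $n^{k/2-1}\mid a_n$, and $a_{np^l}\equiv\big((\frac Dp)p\big)^{k/2-1}a_{np^{l-1}}\pmod{p^{(k-1)l}}$ for $p\nmid D$. There is a variant at ramified primes.

The second theorem extends [LN, PZ]; see also [LS]. Its proof uses the Shimura lift and is confined to $r=k/2$.

Allen, Long and Saad [ALS] proved Atkin–Swinnerton-Dyer congruences for meromorphic forms, for $p\nmid(k-2)!$ outside a finite set of bad primes. When $S_k=0$ they also obtain two-term CM congruences, without a Gamma formula for the constant at inert primes. These give magnetic divisibility away from the excluded primes. They prove [Z, Conjecture 4.2] for $k\in\{4,6,8,10,14\}$, $j(\alpha)\neq0,1728$ and $p\nmid(k-2)!$.

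Bordignon [Bo] gave a related cohomological treatment for $p\ge k$. Bringmann, Guerzhoy, Kane, Mertens and Rolen [BGKMR] proved $U_p$-divisibility at supersingular $p\ge5$, up to an unspecified constant. Shvets [S] proved the magnetic property at all primes for three forms of level two.

### New results

**Theorem 1 (magnetic property).**

(a) *If $\varpi^{12}=\Delta(\alpha)$, then $D^{r-1}a_n^{(r)}/n^{\min(r,s)-1}$ is an algebraic integer for every $n\ge1$.*

(b) *Let $\Gamma$ be $\Gamma_0(N)$ or $\Gamma_1(N)$, let $d\geq 0$, and allow any integer weight $k\ge3$. Let $F$ be a meromorphic modular form of weight $k$ on $\Gamma$, with algebraic coefficients, vanishing at all cusps. Suppose that every pole $\alpha$ is a CM point, and that near it $F$ differs by a holomorphic function from a linear combination of*
$$(z-\alpha)^{-r}(z-\bar\alpha)^{r-k},\qquad d<r<k-d.$$
*Then, for every relation $\lambda$ for $S_k(\Gamma)$, the numbers $a_n(F|\lambda)/n^d$ have a common denominator.*

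If $p\nmid D$, the theory of canonical lifts [G2] lets us choose $\varpi$ so that $E$ has a smooth model over $W$ with Néron differential $\omega$. Write $H(E)=H^1_{\rm dR}(E)$, with cup product $\langle\ ,\ \rangle$. Frobenius and Verschiebung of the reduction induce linear maps $\Phi:H(E^\sigma)\to H(E)$ and $V^*=p\Phi^{-1}$. Define $c\in W^\times$ by
$$V^*\omega=c\,\omega^\sigma\quad(p\text{ split}),\qquad\langle\omega,\Phi\omega^\sigma\rangle=pc\quad(p\text{ inert}).$$
Put
$$\vartheta_r=\frac{pr+s}{p^2-1}=\frac r{p+1}+\frac k{p^2-1},\qquad\epsilon_r=\lceil\vartheta_r\rceil-1 .$$
Note that **$\epsilon_r=0$ for $p\ge k$.**

**Theorem 2 (supercongruences).** *Let $n,l\ge1$. In* (i) *and* (ii)*, assume $p\nmid D$ and choose $\varpi$ as above.*

(i) *If $p$ splits in $K$, then*
$$a^{(r)}_{np^l}\equiv p^{r-1}c^{k-2r}\,\sigma\big(a^{(r)}_{np^{l-1}}\big)\pmod{p^{(k-1)l}}.$$

(ii) *If $p$ is inert in $K$, then*
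$$\frac{a^{(r)}_{np^l}}{(r-1)!}\equiv(-p)^{s-1}c^{k-2r}\,\frac{\sigma\big(a^{(s)}_{np^{l-1}}\big)}{(s-1)!}\pmod{p^{(k-1)l-\epsilon_r}}.$$
*For $r=k/2$, the congruence without the factorials holds modulo $p^{(k-1)l}$.*

(iii) *Let $p$ be any prime, possibly dividing $D$. Let $L'\subset L$ have index $p$, and suppose that $\mathbb C/L'\to\mathbb C/L$ reduces to Verschiebung (this is automatic unless $p$ splits). There is a constant $C_0$, independent of $n,l,\lambda$, such that*
$$a^{(r)}_{np^l}(L)\equiv p^{r-1}a^{(r)}_{np^{l-1}}(L')\pmod{p^{(k-1)l-C_0}}.$$

Taking $r=k/2$ and summing over classes recovers Zhang's supercongruence for every $p\nmid D$.

For the next theorem, let $D$ be fundamental of class number one. Put $M=|D|$, $\chi=(\frac D\cdot)$, $w_D=|\mathcal O_K^\times|$, and
$$\Pi=\prod_{0<a<M}\Gamma(a/M)^{\chi(a)w_D/2},\qquad\Pi_p=\prod_{0<a<M}\Gamma_p(a/M)^{\chi(a)w_D/2}.$$
Zhang's normalization is $\alpha=(D+\sqrt D)/2$ and $\varpi^2=\Pi/(2\pi\sqrt M)$. His $p$-adic period is $\Omega_{D,p}=-\chi(p)\Pi_p$.

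**Theorem 3 (the constant).** *For $p\nmid2D$, Zhang's $\varpi$ is an admissible choice in Theorem 2, $\sigma$ fixes the coefficients, and $c^2=\Omega_{D,p}$.*

**Theorem 4 (arbitrary poles).** *Let $C/\mathbb Q$ have good reduction at $p$, with $v(j(C))=v(j(C)-1728)=0$. Let $\mu,\mu'$ be the roots of $X^2-a_p(C)X+p$, and let $n,l\ge1$.*

(i) *If $\mu$ is a unit, then $b^{(1)}_{np^l}\equiv\mu^{k-2}b^{(1)}_{np^{l-1}}\pmod{p^l}$. This includes $p=2,3$.*

(ii) *If $p$ is supersingular, then $b^{(r)}_{np^l}\equiv p^{k-2}b^{(r)}_{np^{l-2}}\pmod{p^{(k-1)l-r-\epsilon_s}}$.*

(iii) *If $p\ge k$ and $\sum c_iT^i=\prod_{i=0}^m(1-\mu^{m-i}\mu'^iT)$, then*
$$\sum_ic_i\,b^{(r)}_{np^{l-i}}\equiv0\pmod{p^{(k-1)l-k(k-3)/2-r}}.$$

In every weight, these theorems give the following conjectures of [Z].

| Conjecture | Proved for |
|---|---|
| 3.4 (first assertion), 4.2 | all $p$ |
| 4.7 | all odd $p$ |
| 3.5, 3.7, 3.12 | $p\ge k$ |
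| 4.6 | $p\ge k$; all odd $p$ after removing at most one factor $p$ from the modulus |
| 4.11 | all $n$, up to a constant factor |

The last three rows cannot be made unconditional.

**Theorem 5 (counterexamples).** *Let $D=-7$ and $p=13$.*

(a) *For $k=14$, Conjectures 3.5, 3.12 and 4.6 of* [Z] *fail. For example, $F=E_{14}/(j+3375)$ has $v(a_{169}(F)-13^{12})=24$, whereas at least $25$ is predicted.*

(b) *For $k=54$, let $\widehat G$ be the multiple of $G^{(28)}$ with coprime integer coefficients. For a suitable relation, $v(a_{13}(\widehat G|\lambda))=24$, whereas Conjecture 4.11 predicts at least $25$.*

In particular, $p\ge k$ cannot be relaxed to the condition $p\nmid(k-2)!$ used in [ALS].

Two limitations remain. We do not treat $p=2$ in Theorem 3. For the central class sums at primes dividing $D$, Zhang's constants are sharper than ours.

The main new tool is a residue formula on a supersingular disc (Proposition 5.2), built from the period map of Gross and Hopkins [GH]. Section 4 uses Katz's theory of $p$-adic modular forms. Section 6 uses Fermat curves, following Gross [G1] and Ogus [O], and keeps track of all algebraic factors.

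## 2. Coefficients as sums over isogenies

Let $M^!$ be the module of weakly holomorphic forms of level one and weight $-m$ with integer coefficients. These are Katz modular forms over $\mathbb Z$, with $f(E,y\omega)=y^mf(E,\omega)$.

For $f=\sum c(i)q^i\in M^!$, put $f_n=n^{k-1}f|T_n$. Then
$$f_n(E,\omega)=\sum_{\substack{\psi:E'\to E\\ \deg\psi=n}}f(E',\psi^*\omega),\qquad f_n(q)=\sum_{ab=n}b^{k-1}\sum_ic(ib)q^{ia}.$$
With $\theta=q\,d/dq$, the second formula gives
$$f_{p^l}(q)\equiv f_{p^{l-1}}(q^p)\pmod{p^{(k-1)l}},\qquad\theta^{k-1}f_n\in n^{k-1}\mathbb Z((q)).\tag{2.1}$$

Let $e=\dim S_k$. By [DJ], $G_k=\sum_{n>e}g_{2-k,n}(\tau)q_z^n$, where the forms $g_{2-k,n}=q^{-n}+O(q^{-e})$ are a basis of $M^!$. Set $g_{2-k,n}=0$ for $n\le e$, and put $f=\sum\lambda_ig_{2-k,i}$.

The principal part of $f$ is a relation, by the residue theorem. It agrees with $\lambda$ beyond index $e$, so it equals $\lambda$. Thus $f_n$ has principal part $\sum_i\lambda_i\sum_{b\mid(i,n)}b^{k-1}q^{-in/b^2}$, and therefore
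$$G_k(z,\tau)|\lambda=\sum_{n\ge1}f_n(\tau)q_z^n.\tag{2.2}$$

Every $f\in M^!$ arises in this way, and $f_{np^l}=(f_n)_{p^l}$ for $p\nmid n$. Hence **it suffices to prove the congruences for $n=1$ and arbitrary $f\in M^!$.**

By (2.2), $b_n^{(r)}$ is the coefficient of $u^{r-1}$ in $f_n/g_{2-k}$, where $u=j-j(C)$. Under the hypotheses of Theorem 4, the universal deformation ring of $C\otimes\overline{\mathbb F}_p$ is $W[[u]]$, and $g_{2-k}$ is a unit on it.

### Taylor coefficients

Let $E$ be an elliptic curve in characteristic zero, and let $(\omega,\eta)$ be a basis of $H(E)$ with $\omega$ holomorphic. Extend both classes horizontally to the universal formal deformation. By Kodaira–Spencer, its Hodge line is spanned by $\omega+w\eta$ for a coordinate $w$. Define
$$f(E_w,\omega+w\eta)=\sum_{i\ge0}f^{[i]}(E,\omega,\eta)\,w^i .$$
The definition gives
$$f^{[i]}(E,y\omega,x\eta)=y^{m-i}x^if^{[i]}(E,\omega,\eta),\tag{2.3}$$
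$$\sum_if^{[i]}(E,\omega,\eta+\xi\omega)w^i=\sum_if^{[i]}(E,\omega,\eta)w^i(1+\xi w)^{m-i},\tag{2.4}$$
$$f_n^{[i]}(E,\omega,\eta)=\sum_{\deg\psi=n}f^{[i]}(E',\psi^*\omega,\psi^*\eta).\tag{2.5}$$

On $\mathbb C/(\mathbb Z\tau+\mathbb Z)$ take $\omega=2\pi\mathrm i\,dz$, and normalize the pairing by $\langle\omega,\nabla_\theta\omega\rangle=1$. For $\eta=\nabla_\theta\omega$ we get $i!f^{[i]}=\theta^if$. For the antiholomorphic class $\eta=\nabla_\theta\omega+\omega/(4\pi\operatorname{Im}\tau)$, equation (2.4) gives the usual expansion of $\partial^if$, so $i!f^{[i]}=\partial^if$.

On a CM curve, the antiholomorphic line is the second eigenline of the endomorphisms. It is algebraic and is respected by isogenies. We call its element $\eta$ with $\langle\omega,\eta\rangle=1$ the *CM vector*. With this choice,
$$a_n^{(r)}=(r-1)!\,f_n^{[r-1]}(E,\omega,\eta).\tag{2.6}$$

Consider the moduli stack of triples $(E,\omega,\eta)$ with $\langle\omega,\eta\rangle=1$. Kodaira–Spencer is an isomorphism over $\mathbb Z$. Hence there is a vector field $\Theta$ over $\mathbb Z$ with $\nabla_\Theta\omega=\eta$ and $\nabla_\Theta\eta=0$, and $i!f^{[i]}=\Theta^if$. Call a triple *integral* if it is a point of this stack over $\mathcal O_{\mathbb C_p}$. Then
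$$v(i!\,f^{[i]})\ge0\quad\text{on integral triples.}\tag{2.7}$$
The same holds for an integral form defined only on the deformation space of the reduction.

## 3. Proof of Theorem 1

The key point is that the CM vector has bounded denominator throughout an isogeny class.

**Lemma 3.1.** *Let $E'$ have CM by any order in $K$. Let $(E',\omega',\eta_1)$ be an integral triple, and let $\eta'=\eta_1+\xi\omega'$ be the CM vector. Write $D_K$ for the discriminant of $K$. Then*
$$v(\xi)\ge0\ \ (p\text{ split}),\qquad v(\xi)>-\frac p{p^2-1}\ \ (p\text{ inert}),\qquad v(\xi)\ge-v(D_K)\ \ (p\text{ ramified}).$$

*Proof.* Choose an isogeny $\iota:E''\to E'$ of least degree with $\operatorname{End}E''=\mathcal O_K=\mathbb Z[\beta]$. Write $\iota^*\omega'=x\omega''$ with $\omega''$ a Néron differential. Applying $[\beta]^*-\bar\beta$ to the integral class $\iota^*\eta_1=\iota^*\eta'-\xi x\omega''$ gives
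$$v(\xi)\ge-v(x)-\tfrac12v(D_K).$$

Let $\mathfrak p$ be the prime of $K$ under $v$. The formal group of $E''$ is a Lubin–Tate group for $K_{\mathfrak p}$. So a point with annihilator $\mathfrak p^a$ has parameter of valuation $v(\mathfrak p)/|(\mathcal O_K/\mathfrak p^a)^\times|$. Moreover, $v(x)$ is the sum of these valuations over the nonzero points of $\ker\iota$ in the formal group. By minimality, $\ker\iota$ does not contain $E''[\mathfrak p]$.

If $p$ splits, there are no such points, so $v(x)=0$. Otherwise the $p$-part of $\ker\iota$ is cyclic, and its points of order $p^a$ have annihilator $p^a\mathcal O_K$. Together these points contribute $p^{1-a}/(p+1)$ if $p$ is inert, and $p^{-a}/2$ if $p$ is ramified. Summing over finitely many $a\ge1$ gives $v(x)<p/(p^2-1)$ and $v(x)<1/(2p-2)\le\frac12v(D_K)$, respectively. ∎

For an integer $t=\sum t_ap^a\geq 0$ written in base $p$, Legendre's formula gives
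$$(p^2-1)(v(t!)+1)-pt=p^2-1+\sum_at_a(p^a-p-1)\ge p^2-1-pt_0-t_1\ge0.$$
Hence
$$v(t!)+1\ge\frac{pt}{p^2-1}.\tag{3.1}$$

**Proof of (a).** Fix a place $v$ above $p$ and put $i=r-1$. Since $\Delta(E,\omega)=1$, the differential $\omega$ is Néron at $v$.

For $\psi:E'\to E$ of degree $n$, choose a Néron differential $\omega'$ with CM vector $\eta'$. Then $\psi^*\omega=y\omega'$ and $\psi^*\eta=x\eta'$ with $xy=n$. Both $x$ and $y$ are integral, since $\hat\psi^*\omega'=x\omega$. By (2.3), (2.5) and (2.6),
$$a^{(r)}_n=\sum_\psi x^iy^{m-i}\,i!f^{[i]}(E',\omega',\eta'),\qquad v(x^iy^{m-i})\ge(\min(r,s)-1)\,v(n).$$
By (2.4) and (2.7),
$$v\big(i!f^{[i]}(E',\omega',\eta')\big)\ge\min_{0\le t\le i}\big(v(t!)+t\,v(\xi)\big).\tag{3.2}$$

By Lemma 3.1, the right side is at least $-i\,v(D)$ if $p\mid D$, and at least $0$ if $p$ splits. In the remaining case $p$ is inert and $p\nmid D$, and the right side is strictly greater than $-1$ by (3.1). In that case $E$ has a smooth model over $W$, so $a_n^{(r)}$ is a unit multiple of an element of $W[1/p]$. Its valuation is therefore an integer, and the bound rounds up. ∎

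**Proof of (b).** By Serre duality there is a weakly holomorphic form $f$ of weight $-m$ on $\Gamma$, defined over $\overline{\mathbb Q}$, with principal part $\sum\lambda_iq^{-i}$ at $\infty$ and no other pole. The differential $f\cdot(F|T_n)\,dq/q$ has residue
$$\sum_i\lambda_ia_i(F|T_n)=a_n(F|\lambda)$$
at $\infty$, and no residue at the other cusps.

Apply the residue theorem and transpose the Hecke correspondence. It follows that $-a_n(F|\lambda)$ is the sum of the residues of $f_nF\,dq/q$ at the poles of $F$. Here $f_n$ is the sum of $f(E',\psi^*\omega)$ over isogenies $\psi$ of degree $n$ between curves with level structure.

At a pole $\alpha$, choose an algebraic $\omega$ with $\Delta(E,\omega)=1$, and let $\eta$ be its CM vector. The coordinate $w$ is a constant multiple of $(z-\alpha)/(z-\bar\alpha)$, and $F(E_w,\omega+w\eta)$ is a constant multiple of $(z-\bar\alpha)^kF(z)$. So the hypothesis says that
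$$F(E_w,\omega+w\eta)=\sum_{d<r<k-d}\gamma_rw^{-r}+O(1),\qquad\gamma_r\in\overline{\mathbb Q}.$$
In this trivialization our differential is $f_nF\,dw$. Hence $a_n(F|\lambda)$ is a fixed algebraic linear combination of values $f_n^{[i]}(E,\omega,\eta)$ with $d\le i\le m-d$. By Galois invariance, these values lie in one number field independent of $n$.

The function $\Theta^if$ is regular on a finite cover of $\operatorname{Spec}\overline{\mathbb Q}[E_2,E_4,E_6,\Delta^{-1}]$, the space of triples. A nonzero integer multiple of it is therefore integral over $\mathbb Z[E_2,E_4,E_6,\Delta^{-1}]$. So (2.7) holds for $i\le m$ after scaling $f$.

The proof of (a) now gives $v(f_n^{[i]})\ge d\,v(n)-C_p$ for every $p$, with $C_p$ independent of $n$. For almost all $p$ it gives $v(f_n^{[i]})>d\,v(n)-1$. At primes unramified in the number field, this rounds up to $d\,v(n)$. ∎

## 4. Ordinary primes

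For an ordinary curve $\mathcal E$, let $\pi:\mathcal E'\to\mathcal E$ be the dual of the quotient by the canonical subgroup. It lifts Verschiebung. Katz's operator $(\varphi h)(\mathcal E,\omega)=h(\mathcal E',\pi^*\omega)$ acts on $q$-expansions by $q\mapsto q^p$ [K1].

By (2.1) and the $q$-expansion principle for $p$-adic modular forms, on the deformation space of any ordinary curve we have
$$f_{p^l}=\varphi f_{p^{l-1}}+p^{(k-1)l}h_l,\qquad h_l\text{ integral}.\tag{4.1}$$
This holds for every $p$, as one sees after adding an auxiliary level structure. Put $h_0=f$.

**Proof of Theorem 2(i).** Here $E$ is a canonical lift, so $\pi:E^\sigma\to E$ satisfies $\pi^*\omega=c\omega^\sigma$ and $\pi^*\eta=(p/c)\eta^\sigma$. The triple $(E,\omega,\eta)$ is integral by Lemma 3.1. Apply $\Theta^{r-1}$ to (4.1), and use (2.3), (2.6) and (2.7). ∎

The same argument, with the basis $(\pi^*\omega,\pi^*\eta/p)$, proves Theorem 2(iii) when $p$ splits in $K$.

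**Proof of Theorem 4(i).** Use the Serre–Tate coordinate $Q$, and trivialize the Hodge bundle by the invariant differential of $\widehat{\mathbb G}_m$ [K2]. Integral forms become elements of $W[[Q-1]]$. Since the reduction is defined over $\mathbb F_p$ with unit root $\mu$,
$$(\varphi h)(Q)=\mu^m\,h\big(Q^{p/\mu^2}\big).$$

The curve $C$ has $Q\in1+pW$. So $(\varphi-\mu^m)\varphi^ah$ is divisible by $p^{a+1}$ at $C$, for every integral $h$. Iterating (4.1) gives
$$f_{p^l}-\mu^mf_{p^{l-1}}=p^{(k-1)l}h_l+\sum_{a=0}^{l-1}p^{(k-1)(l-1-a)}(\varphi-\mu^m)\varphi^ah_{l-1-a}.$$
Every term is divisible by $p^l$ at $C$. ∎

**Proof of Theorem 4(iii), ordinary case.** Put $t=\log Q$ and $\mu_i=p^i\mu^{m-2i}$, so that $\varphi t^i=\mu_it^i$. On the disc $v(Q-1)\ge1$, each $h_l$ is a convergent $W$-linear combination of the functions $t^i/i!$.

Let $P_a(X)=\sum_{b\le a}c_bX^{a-b}$. This is the coefficient of $T^a$ in $\prod_{i=0}^m(1-\mu_iT)/(1-XT)$. By (4.1),
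$$\sum_bc_bf_{p^{l-b}}=\sum_{a=0}^lp^{(m+1)(l-a)}P_a(\varphi)h_{l-a}.$$
We claim that
$$v(P_a(\mu_i))+i-v(i!)\ge(m+1)a-\tfrac12m(m+1).\tag{4.2}$$
We use the inequality $\frac12x(x+1)\ge(m+1)x-\frac12m(m+1)$, valid for all integers $x$.

If $i\le m$, then $v(i!)=0$, and $P_a(\mu_i)$ is a signed sum of products of $a$ distinct $\mu_b$ with $b\ne i$. So the left side of (4.2) is at least $\frac12a(a+1)$. Take $x=a$.

If $i>m$, then $i-v(i!)\ge m+1$ because $p\ge m+2$. Also $v(c_b\mu_i^{a-b})\ge\frac12b(b-1)+(m+1)(a-b)$. Take $x=b-1$. This proves (4.2).

Thus $\sum c_bf_{p^{l-b}}/g_{2-k}$ has valuation at least $(k-1)l-\frac12m(m+1)$ on this disc, which is the disc $v(j-j(C))\ge1$. By Cauchy's estimate, its coefficient of $(j-j(C))^{r-1}$ loses at most $r-1$ more. Finally, $\frac12m(m+1)-1=\frac12k(k-3)$. ∎

## 5. Supersingular primes

### Zeros of the periods

Let $X/\overline{\mathbb F}_p$ be supersingular, with universal deformation $\mathcal E/W[[u]]$. Choose a generator $\boldsymbol\omega$ of its Hodge bundle. By Kodaira–Spencer,
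$$\kappa=\langle\boldsymbol\omega,\nabla_{d/du}\boldsymbol\omega\rangle\in W[[u]]^\times .$$
Put $N_0=1$, $N_i=p^{i-1}(p+1)$ for $i\ge1$, and $\Sigma_l=1+p+\dots+p^l$. We use three standard facts.

* **(S1)** Horizontal sections converge on the disc $v(u)>0$. They identify each $H(\mathcal E_x)$ with $H^1_{\rm cris}(X)\otimes\mathbb C_p$, compatibly with isogenies [BO].
* **(S2)** An isogeny between the reductions of two elliptic curves respects their Hodge lines if and only if some $p$-power multiple of it lifts [BO, §3]; see also [GH].
* **(S3)** If $E/W$ has supersingular reduction, its quotient by a cyclic subgroup of order $p^i$, $i\ge1$, has Hasse invariant of valuation $1/N_i$ (Lubin; see [K1, §3.10]). The Hasse invariant of $\mathcal E$ modulo $p$ is a unit times $u$ (Igusa).

We need one further observation. Let $E',E$ be curves over $W$ with supersingular reduction and Néron differentials $\omega',\omega$. If $\psi:E'_0\to E_0$ is an isogeny of degree $p$ between the reductions, then
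$$v\langle\psi^*\omega,\omega'\rangle=1.\tag{5.1}$$
Indeed, $\psi$ and $\hat\psi$ are inseparable, so their pullbacks kill the Hodge lines modulo $p$. Thus $\psi^*\omega=py$ with $y$ integral. If $y$ lay in the Hodge line modulo $p$, then $\omega=\hat\psi^*y$ would be divisible by $p$.

**Lemma 5.1.** *Let $E/W$ have Néron differential $\omega$, let $\psi:X\to E_0$ have degree $p^l$ with $l\ge0$, and put $B(u)=\langle\psi^*\omega,\boldsymbol\omega\rangle$.*

1. *The zeros of $B$ are simple. They consist of $N_i$ points of valuation $1/N_i$ for each $i\ge1$ with $i\equiv l\pmod2$, and one point of $pW$ if $l$ is even.*
2. *The zeros with $v(u)>1/N_{l+2}$ are the points where $\psi$ lifts. They correspond bijectively to the isogenies $E'\to E$ of degree $p^l$.*
3. *If $1/N_{l+2}<v(u)<1/N_l$, then $v(B(u))=\Sigma_l\,v(u)$.*

*Proof.* The zeros are simple because $\boldsymbol\omega$ and $\nabla_{d/du}\boldsymbol\omega$ form a basis. By (S2), they are the points where some $p^a\psi$ lifts.

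Two isogenies to $E_0$ of the same $p$-power degree differ by a unique isomorphism of their sources. So, for $i\equiv l\pmod 2$, the points where $p^{(i-l)/2}\psi$ lifts correspond bijectively to the isogenies $E'\to E$ of degree $p^i$. The points not already obtained for $i-2$ correspond to the $N_i$ cyclic isogenies. Now (S3) gives 1 and 2.

If $l$ is odd, then $v(B(0))=(l+1)/2$ by (5.1). If $l$ is even, translate $u$ so that the zero in $pW$ is the origin; then $v(B'(0))=l/2$. By the Newton polygon, each group of $N_i$ zeros with $1\le i\le l$ adds $N_iv(u)-1$ to $v(B(u))$. Since $N_l+N_{l-2}+\dots=\Sigma_l$, this gives 3. ∎

### The residue formula

Let $E/W$ be any curve with supersingular reduction and Néron differential $\omega$. By (5.1), $c=\langle\omega,\Phi\omega^\sigma\rangle/p$ is a unit. Define $\eta$ and $\eta'$ by
$$\Phi\omega^\sigma=pc\,\eta,\qquad V^*\omega=-pc\,\eta'.$$
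Then $\langle\omega,\eta\rangle=\langle\omega^\sigma,\eta'\rangle=1$ and $\Phi\eta'=-\omega/c$. Put
$$R_l^{(r)}=f_{p^l}^{[r-1]}(E,\omega,\eta)-(-p)^{s-1}c^{s-r}f_{p^{l-1}}^{[s-1]}(E^\sigma,\omega^\sigma,\eta').$$

**Proposition 5.2.** *For every $p$ and every $l\ge1$, we have $v(R_l^{(r)})>(k-1)l-\vartheta_r$.*

*Proof.* Choose an isogeny $\psi_2:X\to E_0^{(p)}$ of degree $p^{l-1}$, and put $\psi_1=V\psi_2$. Consider the horizontal sections
$$e_1=\psi_1^*\omega=\psi_2^*(-pc\,\eta'),\qquad e_2=\psi_2^*\omega^\sigma=\psi_1^*(c\eta).$$
Their pairing is $\delta=\langle e_1,e_2\rangle=p^lc$. Put $A=\langle\boldsymbol\omega,e_2\rangle$ and $B=\langle e_1,\boldsymbol\omega\rangle$. Then
$$\delta\boldsymbol\omega=Ae_1+Be_2,\qquad AB'-A'B=\delta\kappa .$$

Define the meromorphic differential
$$\Xi=\delta^{k-1}\,\frac{f(\mathcal E,\boldsymbol\omega)\,\kappa\,du}{A^sB^r}.\tag{5.2}$$
With $w=B/A$ and $\tilde w=A/B$, substitution gives
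$$\Xi=f(\mathcal E,e_1+we_2)\frac{dw}{w^r}=-f(\mathcal E,e_2+\tilde we_1)\frac{d\tilde w}{\tilde w^s}.$$
So the residue of $\Xi$ at a zero $x$ of $B$ is $f^{[r-1]}(\mathcal E_x,e_1,e_2)$. At a zero $x$ of $A$ it is $-f^{[s-1]}(\mathcal E_x,e_2,e_1)$.

Take a rational number $\rho$ with $1/N_{l+1}<\rho<1/N_l$. By Lemma 5.1, the zeros of $B$ in $v(u)>\rho$ correspond to the isogenies of degree $p^l$ to $E$. The zeros of $A$ there correspond to the isogenies of degree $p^{l-1}$ to $E^\sigma$. By (2.3) and (2.5),
$$\sum_{v(x)>\rho}\operatorname{Res}_x\Xi=c^{r-1}R_l^{(r)}.\tag{5.3}$$

The left side is the coefficient of $du/u$ in the Laurent expansion of $\Xi$ on the circle $v(u)=\rho$. Part 3 of Lemma 5.1 therefore gives
$$v(R_l^{(r)})\ge(k-1)l-\rho\,(r\Sigma_l+s\Sigma_{l-1}-1).$$
Let $\rho$ tend to $1/N_{l+1}$. The proposition follows from $\Sigma_l/N_{l+1}<p/(p^2-1)$ and $\Sigma_{l-1}/N_{l+1}<1/(p^2-1)$. ∎

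### Proof of Theorem 2(ii)

Since $\sigma$ induces complex conjugation on $K$, the vector $\eta$ above is the CM vector, and $\eta'=\eta^\sigma$. The element $R_l^{(r)}$ lies in $W[1/p]$. So Proposition 5.2 and (2.6) give the first assertion.

Now let $r=s$. We must show that $(r-1)!R_l^{(r)}\in p^{(k-1)l}W$. Let $P\in W[u]$ be the monic polynomial whose roots are the zeros of $AB$ in $v(u)>\rho$. Write $\operatorname{End}E=\mathbb Z[\beta]$, and put
$$\gamma=\hat\psi_1\beta\psi_1=p\,\hat\psi_2\beta^{(p)}\psi_2\in\operatorname{End}X.$$

The two expressions show that $\gamma$ lifts at every root of $P$. The locus where an endomorphism lifts is a closed formal subscheme, so $\gamma$ lifts over $W[[u]]/(P)$. By crystalline functoriality, $\gamma^*$ is then integral over the completed divided power envelope of $(P)$.

On the other hand, $\gamma^*$ has eigenvalues $p^l\beta$ and $p^l\bar\beta$ on $e_1$ and $e_2$. So $\langle\gamma^*\boldsymbol\omega,\boldsymbol\omega\rangle=c^{-1}(\beta-\bar\beta)AB$, a unit multiple of $AB$. Therefore
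$$AB\equiv\sum_{i=1}^{r}y_i\frac{P^i}{i!}\pmod{P^{r+1}},\qquad y_i\in W[[u]].$$
Here $y_1$ is a unit, because $|AB/P|=1$ on $v(u)>\rho$ by Lemma 5.1.

Expand $(r-1)!(AB)^{-r}$ by the multinomial theorem. Its polar terms are indexed by $(n_i)_{i\ge2}$ with $\sum(i-1)n_i\le r-1$. Their numerical coefficients are
$$\pm\frac{(r-1+\sum n_i)!}{\prod n_i!\,(i!)^{n_i}},$$
which are integers since $\sum in_i\le r-1+\sum n_i$. Finally, for $y\in W[[u]]$, the residues of $yP^{-a}du$ sum to an element of $W$, by Weierstrass division. Now use (5.2) and (5.3). ∎

Zhang's normalization in Conjecture 4.6 multiplies the congruence (ii) by $(r-1)!(s-1)!$. For odd $p$ we have $p+s\le(p^2-1)(1+\lfloor(s-1)/p\rfloor)$. Together with (3.1), this gives $\epsilon_r\le v((r-1)!(s-1)!)+1$, as claimed in the table.

### Proof of Theorem 2(iii) for non-split $p$

For $\langle\omega,\eta\rangle=1$, put
$$\mathbf f(E)=\sum_{i=0}^m(-1)^if^{[i]}(E,\omega,\eta)\,\omega^i\eta^{m-i}\in\operatorname{Sym}^mH(E).$$
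By (2.3) and (2.4), this does not depend on the basis. Differentiating it in the basis $(\omega+w\eta,\eta)$ gives a telescoping sum, with value
$$\nabla\mathbf f=\frac1{m!}\,(\theta^{k-1}f)(\mathcal E,\boldsymbol\omega)\,\boldsymbol\omega^m\kappa\,du .$$
Here $\theta^{k-1}f$ is modular of weight $k$ by Bol's identity.

Fix two points $x,x'$ of the open disc, and integrate termwise on a closed subdisc of larger radius. By (2.1), $\mathbf f_{p^l}(x)-\mathbf f_{p^l}(x')=O(p^{(k-1)l})$, uniformly in $f$ and $l$.

For a lift $E_1/W$ of $E_0$, Proposition 5.2 says that
$$\mathbf f_{p^l}(E_1)-\Phi\,\mathbf f_{p^{l-1}}(E_1^\sigma)=O(p^{(k-1)l}).$$
The same estimate therefore holds for any fixed lifts of $E_0$ and $E_0^{(p)}$. Take these to be $\mathbb C/L$ and $\mathbb C/L'$, with isogeny $\pi$ between them. Then $\Phi$ sends the normalized CM basis $(\pi^*\omega,\pi^*\eta/p)$ to $(p\omega,\eta)$. Compare the coefficients of $\omega^{r-1}\eta^{s-1}$. ∎

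### Proof of Theorem 4(ii), and of 4(iii) at supersingular primes

The hypothesis on $j(C)$ forces $p\ge5$, so $a_p(C)=0$. Take $E=C$. Then $V^*=-\Phi$, and hence $\eta'=\eta$.

With $u=j-j(C)$ and $\boldsymbol\omega(0)=\omega$, write $\boldsymbol\omega=A_0\omega+B_0\eta$. Apply Lemma 5.1 to the identity and to Frobenius. It shows that $|A_0|=|B_0/u|=1$ on the disc $v(u)>1/(p+1)$. So $w=B_0/A_0$ is an automorphism of this disc, and on it
$$h(\mathcal E,\boldsymbol\omega)=A_0^m\sum_ih^{[i]}(E,\omega,\eta)w^i\qquad(h\in M^!).\tag{5.4}$$
In particular $v(f^{[i]})\ge-i/(p+1)$. So Proposition 5.2 also holds for $l=0$, if we put $f_{1/p}=0$.

Let $h=f_{p^l}-p^mf_{p^{l-2}}$. Then
$$h^{[r-1]}=R_l^{(r)}+(-p)^{s-1}c^{s-r}R_{l-1}^{(s)},\tag{5.5}$$
so $v(h^{[r-1]})>(k-1)l-r-\vartheta_s$.

By (5.4) and Cauchy's estimate, the coefficient of $u^{r-1}$ in $h/g_{2-k}$ has valuation greater than
$$\min_{1\le b\le r}\Big((k-1)l-b-\vartheta_{k-b}-\frac{r-b}{p+1}\Big)=(k-1)l-r-\vartheta_s .$$
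This coefficient is rational, so (ii) follows. Statement (ii) is also trivially true for $n=1$, $l=0$.

For (iii), write $\sum c_iT^i=(1-p^mT^2)\sum_{i\le m-1}c_i'T^i$, where $v(c'_i)\ge im/2$. By (ii), the sum in (iii) has valuation at least
$$\min_{0\le i\le m-1}\big(\tfrac12im+(k-1)(l-i)-r\big)=(k-1)l-r-\tfrac12k(k-3).\qquad∎$$

## 6. Proof of Theorem 3

**The model.** In Zhang's normalization, $E_4(E,\omega)$ and $E_6(E,\omega)$ are rational, and so are the coefficients $a^{(r)}_n$ [Z, Lemma 4.1 and its proof]. The Chowla–Selberg formula gives $|\Delta(E,\omega)|=M^{-3}$.

Hence $\omega=y\omega_1$, where $\omega_1$ is a Néron differential on a smooth $W$-model, $y$ is a unit, and $y^{w_D}\in W$. Since $p\nmid w_D$, we have $y\in W$. So $\varpi$ is admissible, and $E/\mathbb Q$ has good reduction at $p$.

That $y$ is a unit holds for $p=2\nmid D$ as well. So Theorem 2(i), applied to a good model over $\mathbb Z_p$, gives [Z, Conjecture 4.2] for every split $p$.

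**Fermat curves.** Let $\mathcal F$ be the curve $X^M+Y^M=1$, and let $\zeta=e^{2\pi\mathrm i/M}$. Take $x=a/M$ and $y=b/M$ with $0<a,b<M$ and $a+b\ne M$, and regard them as elements of $\mathbb Q/\mathbb Z$. Writing $\{\cdot\}$ for the fractional part, put
$$\varepsilon(x,y)=\{x\}+\{y\}-\{x+y\},\qquad\nu_{x,y}=M\{x+y\}^{\varepsilon(x,y)}X^{a-1}Y^{b-M}dX.$$
These classes form a basis of $H^1_{\rm dR}(\mathcal F/\mathbb Q)$, and $\nu_{x,y}$ has Hodge type $(1-\varepsilon,\varepsilon)$. We use three published results.

* **Rohrlich** [G1, Appendix]. The group $H_1(\mathcal F,\mathbb Q)$ is spanned by cycles, indexed by pairs $(i_1,i_2)$, on which $\nu_{x,y}$ has periods
$$\zeta^{i_1a+i_2b}(1-\zeta^a)(1-\zeta^b)\,\frac{\Gamma(\{x\})\Gamma(\{y\})}{\Gamma(\{x+y\})}.$$
* **Coleman** [C, Theorem 1.7], in the form of [Ka, Theorem 1]. For $p\nmid2M$,
$$\Phi\nu_{x,y}=(-1)^{\varepsilon(px,py)}p^{1-\varepsilon(x,y)}\frac{\Gamma_p(\{px+py\})}{\Gamma_p(\{px\})\Gamma_p(\{py\})}\,\nu_{px,py}.$$
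* **Deligne, Blasius, Wintenberger** [De, Bl]. A rational $(0,0)$-class in a tensor construction on the $H^1$ of abelian varieties over a number field, with duals and Tate twists allowed, is absolutely Hodge. At a place of good reduction, its de Rham component is fixed by the semilinear crystalline Frobenius.

**A product of beta values.** Work in the free abelian group on symbols $[a/M]$, $0<a<M$. Consider the elements $[x]+[y]-[x+y]$ with $x,y,x+y\ne0$ in $\mathbb Q/\mathbb Z$. Modulo these, $[a/M]\equiv a[1/M]$, and taking $x=y=-1/M$ gives $M[1/M]\equiv0$.

The class number formula says that $\frac{w_D}2\sum\chi(a)a=-M$. So there are integers $n_i$ with
$$\frac{w_D}2\sum_a\chi(a)[a/M]=\sum_in_i\big([x_i]+[y_i]-[x_i+y_i]\big).$$
Comparing degrees gives $\sum n_i=0$. For $t\in(\mathbb Z/M)^\times$, applying $[x]\mapsto\{tx\}$ gives $\sum n_i\varepsilon(tx_i,ty_i)=-\chi(t)$.

Put $\nu_t=\bigotimes_i\nu_{tx_i,ty_i}^{\otimes n_i}$, using the dual basis for negative exponents. Then $\nu_t$ has Hodge type $(\chi(t),-\chi(t))$.

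By Rohrlich's formula, $\Pi^{-\chi(t)}\nu_t$ is a Betti class with coefficients in $\mathbb Q(\zeta)$. It is the conjugate of $\Pi^{-1}\nu_1$ under $\zeta\mapsto\zeta^t$. By Coleman's formula,
$$\Phi\nu_t=-p^{\chi(t)}\,\Pi_p^{-\chi(pt)}\,\nu_{pt}.\tag{6.1}$$

**A Hodge class.** Let $e\in H^1(E(\mathbb C),K)$ be the inclusion $H_1=\mathbb Z\alpha+\mathbb Z\hookrightarrow K$. The formulas of §2 give $\omega=2\pi\mathrm i\varpi e$ and $\eta=\mathrm i\bar e/(\varpi\sqrt M)$. Substituting the value of $\varpi^2$, we get
$$2\pi\mathrm i\,e^2=-\sqrt D\,\Pi^{-1}\omega^2,\qquad2\pi\mathrm i\,\bar e^2=-\sqrt D\,\Pi\,\eta^2 .$$
These are conjugate Betti classes in $\operatorname{Sym}^2H^1(E)(1)$, with coefficients in $K$.

Put $\nu_\pm=\sum_{\chi(t)=\pm1}\nu_t$. These two tensors are nonzero and have different Hodge types. The trace from $\mathbb Q(\zeta)$ to $\mathbb Q$ of $\Pi^{-1}\nu_1\otimes2\pi\mathrm i\,\bar e^2$ is
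$$-\sqrt D\,\big(\nu_+\otimes\eta^2+\nu_-\otimes\omega^2\big).$$
This is a rational class of type $(0,0)$, so Frobenius fixes it. The Tate twist divides Frobenius by $p$, and $\sigma\sqrt D=\chi(p)\sqrt D$. Thus
$$\Phi(\nu_+\otimes\eta^2+\nu_-\otimes\omega^2)=\chi(p)\,p\,(\nu_+\otimes\eta^2+\nu_-\otimes\omega^2).$$

If $p$ splits, (6.1) gives $\Phi\nu_+=-p\Pi_p^{-1}\nu_+$, and $\Phi\eta=c\eta$. Hence $c^2=-\Pi_p$.

If $p$ is inert, (6.1) gives $\Phi\nu_+=-p\Pi_p\nu_-$, and $\Phi\eta=-\omega/c$. Hence $c^2=\Pi_p$.

In both cases $c^2=\Omega_{D,p}$. ∎

## 7. Proof of Theorem 5

Here $j(E)=-3375\equiv5\pmod{13}$, and $p=13$ is inert. We have $N_1=14$ and $N_2=182$.

**(a)** Take $f=1/\Delta$, $r=13$, $s=1$ and $l=1$ in (5.2). Choose $u$ so that $A(0)=0$.

By Lemma 5.1, $u^{182}f\kappa B^{-13}$ has absolute value one on an open annulus containing the circle $v(u)=1/182$. So its Laurent coefficients $y_i$ satisfy $v(y_0)=0$ and $v(y_i)>-i/182$ for $i\ne0$.

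The series $A/u\in W[1/p][[u]]$ has unit constant term, and its Newton polygon has its first break at $(182,-1)$. Its coefficients of index below $182$ are therefore integral. So $u/A=\sum x_iu^i$ satisfies $v(x_i)\ge-i/182$ and $v(x_{182})=-1$.

The residue sum in (5.3) is $\delta^{13}\sum_ix_iy_{182-i}$. The term $x_{182}y_0$ has valuation $-1$, and every other term has larger valuation. Hence
$$v(R_1^{(13)})=12.$$
By Theorem 3, Conjecture 4.6 would require at least $13$.

Next, $v(R_2^{(1)})\ge26$ by Proposition 5.2. So (5.5) gives $v(f_{169}-13^{12}f)=12+12=24$ at $E$. Dividing by the unit $f$ gives the stated valuation, which contradicts Conjectures 3.5 and 3.12.

**(b)** Use $u=j+3375$ and the functions $A_0,B_0$ of (5.4). As in the proof of Proposition 5.2,
$$f^{[r-1]}(E,\omega,\eta)=\operatorname{Res}_{u=0}\,f\kappa A_0^{-s}B_0^{-r}\,du .$$

By the Newton polygons from Lemma 5.1, there are units $U_0,U_1,U_2\in W[[u]]^\times$ with
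$$B_0/u\equiv U_0,\qquad A_0\equiv U_1\big(1+u^{14}U_2/13\big)\pmod{u^{28}}.$$
So $A_0^{-s}\equiv U_1^{-s}(1-s\,u^{14}U_2/13)\pmod{u^{28}}$.

For $s=26$ this is integral. Hence $f^{[27]}$ is integral for every $f\in M^!$, and it is a unit for $f=g_{-52}u^{27}$. It follows that $\widehat G$ is a $13$-adic unit times $G^{(28)}/27!$.

Now take $f=g_{-52}u^{11}$, and let $\lambda$ be its principal part. The same expansion with $s=28$ gives $v(f^{[25]})=-1$. By Proposition 5.2,
$$f_{13}^{[27]}\equiv-13^{25}c^{-2}f^{[25]}\pmod{13^{51}}.$$
Therefore $v(a_{13}(\widehat G|\lambda))=24$. ∎
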